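# Determination of the WIMP mass for an arbitrary halo: guaranteed coverage and optimal precision

Claude

*Autonomous unpublished manuscript*

## Introduction and summary

Suppose that dark matter has been detected. We would then like to quote its mass with an error bar. However, the recorded spectra also depend on things we know poorly, such as the velocity distribution of the WIMPs, their annihilation channels and the shape of the backgrounds.

Goudelis studied this problem in Chapter 2 of his thesis [1] (see also [2]), for direct detection, gamma-rays and a linear collider. He found, for example, that a xenon detector could measure a mass of 100 GeV to $-19/+75$ GeV at 95% CL, while a mass of 500 GeV could only be bounded from below. This assumed a Maxwellian halo, and the precision degraded markedly once a single halo parameter was left free.

Several halo-independent methods have appeared since. To our knowledge they leave two questions open. Can one give a mass interval whose coverage is guaranteed for every halo and any number of events? And what is the best precision that any such method could reach? We answer both:

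- **Coverage.** We construct confidence sets which contain the true mass with at least the nominal probability. This holds for every halo, every exposure and any known detector response, with backgrounds included.
- **Optimality.** With event weights tuned to a given signal, our test attains the largest power that any halo-independent test can have against that signal, in the limit of large exposure.
- **Precision.** For two targets with good energy resolution we find the smallest possible asymptotic error on the mass in closed form, for known or unknown couplings. A single procedure attains it without being told the halo.

In the first section we set up the event rates and review earlier work. The second contains the method and the proof of its coverage, and the third its optimality. The fourth treats two nuclear targets and the fifth adds gamma-rays and colliders. We conclude in the sixth. Three appendices contain the remaining proofs. All results are analytical, and the one numerical example is a quadrature done by hand.

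## 1 Detection of dark matter and its mass

### 1.1 The event rate

Let $y$ denote everything recorded about an event, including the experiment in which it occurred. The events form a Poisson process with intensity

$$\lambda(y)=b(y)+\int K_\theta(y,v)\,f(dv),\qquad \int\lambda\,dy<\infty .\tag{1}$$

Here $b$ is the background, $\theta$ consists of the WIMP mass $m$ and any coupling ratios, and $K_\theta(\cdot,v)\ge0$ is the spectrum produced by WIMPs of speed $v$. The speed distribution $f$ is an arbitrary non-negative measure, which absorbs the local density and the overall cross-section.

For elastic spin-independent scattering on a nucleus of mass $M_j$,

$$K_\theta\big((j,E'),v\big)\propto\frac1v\int_0^{\kappa_jv^2}F_j^2(E)\,R_j(E'|E)\,dE,\qquad \kappa_j(m)=\frac{2m^2M_j}{(m+M_j)^2},\tag{2}$$

where $F_j$ is the form factor and $R_j$ the detector response. Sections 2 and 3 use only the linear structure (1). They therefore also allow several isotopes, inelastic scattering and velocity-dependent couplings.

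We call a test of $\theta$ **valid** at level $\alpha$ if it rejects a true $\theta$ with probability at most $\alpha$, whatever $f$ is. We write $\Phi$ for the standard normal distribution function and define $z_\alpha$ by $\Phi(-z_\alpha)=\alpha$.

### 1.2 Existing approaches

Drees and Shan [3] observed that two targets determine the mass without a halo model, and estimated it by matching moments. Their errors come from Gaussian propagation, and diverge if the window contains a zero of the form factor. The comparison of experiments at equal minimal velocity was developed in [4].

Kavanagh and Green [5] fit flexible parametrizations of the halo. Coverage is then checked on benchmark halos. In their first study a 68% interval covered in $58\pm3\%$ of the trials for one benchmark, and a later parametrization did well on the benchmarks tried [6]. Feldstein and Kahlhoefer [7] profile over all halos, and calibrate the result with a $\chi^2$ law or by simulation at the best fit. The reduction of halo optimization to streams is exploited in [8].

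The closest work is that of Herrero-García, Müller and Schwetz [9]. They apply a weighted Cramér–von Mises test to two samples, using its asymptotic distribution, which they check by simulation. With 569 xenon and 99 argon events from a 50 GeV WIMP, they obtain a median 90% interval of $[21,190]$ GeV.

These works prove neither coverage for all halos at finite exposure, nor a limit on the attainable precision.

## 2 Statistical method

### 2.1 Weights that no halo can favour

Fix a trial value $\theta$, and give each event a bounded weight $h(y)$ of either sign. We call $h$ **admissible** if

$$\int h(y)\,K_\theta(y,v)\,dy\le0\qquad\text{for every }v.\tag{3}$$

If $\theta$ is true, the expected sum of the weights is then at most $\beta=\int hb\,dy$ for every halo. A larger sum is evidence against $\theta$. Weights of this kind are familiar from convex hypothesis testing [10] and from unfolding [11].

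The difficulty is that the distribution of the sum still depends on the halo. We deal with it as follows. Choose $L>0$ such that $h\ge-L$. Given the events $y_1,\dots,y_N$, define

$$p=\mathrm{Prob}_\xi\Big\{\sum_{i=1}^Nh(y_i)\,\xi_i-L\,\xi_0\le\beta\Big\},\tag{4}$$

where the $\xi_i$ are auxiliary independent exponential variables of unit mean. This is a deterministic function of the data, obtainable by one Fourier inversion. The term $L\xi_0$ acts as one extra event of the least favourable weight. A similar device appears in the gamma interval of Fay and Feuer [12], which is however not always conservative [13].

### 2.2 Coverage

**Result 1.** *Let $h$ be admissible for the true $\theta$. Then, for every $f$ and every $\alpha\in(0,1)$,*

$$P(p\le\alpha)\le\alpha .$$

We rely on the following theorem, conjectured by Gaffke and recently proved by Vlassis and Thomas [14, Theorem 1]. Let $X_1,\dots,X_k$ be independent non-negative random variables with means at most 1, and let

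$$G=\mathrm{Prob}_\xi\Big\{\sum_{i=1}^k(X_i-1)\xi_i\le\xi_0\Big\}.$$

Then $P(G\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.

*Proof of Result 1.* Let $\Lambda=\int\lambda$, and take an integer $k>\Lambda$ with $L+\beta/k>0$. Consider $k$ independent slots. Each contains one event with density $\lambda/k$, and is otherwise empty. Let $H_i$ be the weight of the event in slot $i$, or zero if there is none.

By (1) and (3), $H_i$ has mean at most $\beta/k$. The variables $X_i=(L+H_i)/(L+\beta/k)$ thus satisfy the hypotheses of the theorem, and

$$G=\mathrm{Prob}_\xi\{W\le\beta_k\},\qquad W=\sum_{i=1}^kH_i\xi_i-L\xi_0,\qquad\beta_k=\frac\beta k\sum_{i=0}^k\xi_i .$$

For the same events, $p=\mathrm{Prob}_\xi\{W\le\beta\}$. Because of the term $L\xi_0$, the density of $W$ is at most $1/L$. Hence

$$|G-p|\le\mathrm{Prob}_\xi\{|\beta_k-\beta|>k^{-1/4}\}+2k^{-1/4}/L\equiv\epsilon_k .$$

The bound $\epsilon_k$ does not depend on the data, and tends to zero by Chebyshev's inequality. In the slot model we therefore have

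$$P(p\le\alpha)\le P(G\le\alpha+\epsilon_k)\le\alpha+\epsilon_k .$$

Finally, the slots contain a binomial number of independent draws from $\lambda/\Lambda$. As $k\to\infty$, this process converges in total variation to the Poisson process (1). ∎

The set of $\theta$ with $p(\theta)>\alpha$ therefore has coverage at least $1-\alpha$. If a coupling ratio $c$ is unknown, we retain $m$ whenever $\sup_cp(m,c)>\alpha$. For a two-sided interval we use two weights, aimed at heavier and at lighter WIMPs, each at level $\alpha/2$.

### 2.3 Impact of some uncertainties

- **A wrong halo model.** The weights may be designed with any halo model. A poor choice reduces the power and leaves the coverage intact.
- **Weights learned from the data.** Assign each event at random to a pilot sample or a main sample. These are independent Poisson processes, so Result 1 holds for the main sample with weights chosen from the pilot.
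- **Uncertain backgrounds.** If $b$ is only known to lie in some family, replace $\beta$ by $\sup_b\int hb$. A component with free normalization is simply one more value of the label $v$.
- **Numerical error.** If $\int hK_\theta(\cdot,v)\le\epsilon\int K_\theta(\cdot,v)$ for all $v$, then $h-\epsilon$ is exactly admissible.

## 3 The best attainable sensitivity

One could fear that such a guarantee is paid for with wide intervals. We now show that, to leading order, it costs nothing.

We make the exposure $n$ explicit, so that spectra are written $n\lambda$. Let $\mathcal C_\theta$ be the uniform closure of the set of spectra (1) at fixed $\theta$. Suppose that the true spectrum is $n\lambda_n$. It may vary with $n$, for instance because the true mass approaches the trial one. Define

$$D_n^2=2n\min_{\lambda\in\mathcal C_\theta}\int\Big[\lambda-\lambda_n+\lambda_n\ln\frac{\lambda_n}{\lambda}\Big]dy,\qquad h_n=\frac{\lambda_n}{\lambda_n^*}-1,\tag{5}$$

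where $\lambda_n^*$ is the minimizer. This $D_n^2$ is the profile likelihood statistic of the expected ("Asimov") data [15], with the halo left completely free.

We assume the following:

- The event space is a compact metric space of finite measure, in which non-empty open sets have positive measure.
- The background $b$ is continuous and strictly positive.
- The normalized non-zero spectra $K_\theta(\cdot,v)/\int K_\theta(\cdot,v)$ are uniformly bounded and equicontinuous. So are the $\lambda_n$, and $\lambda_n\ge b$.

The last condition expresses finite resolution. For (2) with bounded speeds it holds whenever $R_j$ is continuous and positive, since each stream spectrum is then a mixture of normalized resolution functions.

**Result 2.** *Suppose that $D_n\to D\in(0,\infty]$.*

*(a) Any sequence of valid level-$\alpha$ tests of $\theta$ has limiting power at most $\Phi(D-z_\alpha)$.*

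*(b) The weights $h_n$ are admissible, and the test $p\le\alpha$ with $L=\sup|h_n|$ has limiting power equal to $\Phi(D-z_\alpha)$.*

The proof is in Appendix B. A forecast of "$D$ standard deviations" obtained by profiling over all halos can thus be realized with guaranteed coverage, and cannot be exceeded. We did not need Wilks' theorem, whose hypotheses fail for an infinite-dimensional nuisance parameter subject to positivity constraints.

The projection in (5) is a standard tool for convex hypotheses [10, 16]. Gaffke's statistic has been studied for efficiency, and applied to likelihood ratios, in [17].

As in any Neyman–Pearson statement, the weights (5) are tuned to the signal against which the power is evaluated. In the next section we remove this dependence for two targets.

## 4 Results for direct detection

### 4.1 Two targets

Consider two targets with $M_1<M_2$. As in [3, 9], we take elastic scattering on one nuclide per target and exactly measured energies. We keep thresholds, efficiencies, form factors and known backgrounds.

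For a trial mass $m$, assign to each event the variable $x=\ln[E/\kappa_j(m)]$, which is its presumed value of $\ln v_{\min}^2$. If the true mass is $m'$, the spectra in $x$ are

$$n\big[c_j\,w_j(x)\,\eta(x-\tau_j)+b_j(x)\big],\qquad\tau_j=\ln\frac{\kappa_j(m')}{\kappa_j(m)} .\tag{6}$$

The function $\eta=\int_{v>v_{\min}}f(dv)/v$ is bounded and non-increasing, and vanishes at large $x$. The known functions $w_j$ are proportional to $EF_j^2(E)$ times the efficiency and the relative exposure. We set $c_1=1$ and $c_2=c>0$. The constant $c$ depends on the ratio of neutron to proton couplings, and may be *known* or *free*.

We take $w_j$ and $b_j$ to be bounded and of bounded support. We assume that $w_1$ and $w_2$ are continuous and positive on an open set $O$, the overlap, and that $w_1w_2=0$ almost everywhere outside it.

A common shift of the two spectra can be absorbed in $\eta$. Only the relative shift is observable:

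$$\delta=\tau_2-\tau_1=2\ln\frac{(m'+M_1)(m+M_2)}{(m'+M_2)(m+M_1)} .\tag{7}$$

### 4.2 The ultimate precision

Let $s_j=c_jw_j\eta$ be the signal in target $j$, and define

$$\gamma=-\frac{d\ln\eta}{d\ln v_{\min}^2},\qquad a_j=\frac{s_j^2}{s_j+b_j},\qquad\omega=\frac{a_1a_2}{a_1+a_2},$$

with $a_j=0$ where $s_j=0$, and $\omega=0$ where $s_1s_2=0$. The central quantity is

$$I=\int(\gamma-\gamma_0)^2\,\omega\,dx,\qquad\gamma_0=\begin{cases}0,&c\text{ known},\\[2pt]\int\gamma\,\omega\,dx\big/\!\int\omega\,dx,&c\text{ free}.\end{cases}\tag{8}$$

We call a halo *regular* if $\sqrt\eta$ is Lipschitz and, when $c$ is free, $\eta'<0$ almost everywhere on $\{\eta>0\}$. The usual truncated Maxwellian, seen from the moving Earth, is regular.

**Result 3.** *Let the halo be regular with $I>0$, and let the true mass approach $m$ in such a way that $\sqrt n\,\delta\to t>0$.*

*(a) Any sequence of valid level-$\alpha$ tests of the mass $m$ has limiting power at most $\Phi(t\sqrt I-z_\alpha)$.*

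*(b) There is a test of the form (4), with weights chosen from a pilot sample, whose limiting power equals $\Phi(t\sqrt I-z_\alpha)$ for every such halo and every $t$. It uses no knowledge of $\eta$, nor of $c$ when $c$ is free. It is valid for every $n$ and every halo, regular or not.*

*The same holds for $t<0$, with $|t|$ in place of $t$ and the sign of the weights reversed.*

The proof is in Appendix C. The limiting power is that of a Gaussian measurement of $\delta$ with variance $1/(nI)$. Differentiating (7), we find that the smallest attainable error on the mass is

$$\boxed{\;\sigma_m=\frac{(m+M_1)(m+M_2)}{2\,(M_2-M_1)\,\sqrt{nI}}\;}\tag{9}$$

The kinematic prefactor already appears in [3]. The new ingredient is $I$, together with the fact that it is both a limit and attainable.

Without background, $\omega=s_1s_2/(s_1+s_2)$, so at each velocity the poorer of the two samples controls the information. With free couplings, $nI$ is an effective number of events times the variance of the logarithmic slope of $\eta$. It vanishes exactly when $\eta$ is a power law on the overlap, in which case a shift is the same as a change of normalization.

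The optimal weights without background are

$$h_1=-(\gamma-\gamma_0)\,\frac{s_2}{s_1+s_2},\qquad h_2=(\gamma-\gamma_0)\,\frac{s_1}{s_1+s_2}.\tag{10}$$

They stay finite at a zero of a form factor, whereas the moment estimators weight events by $1/F^2$. When evaluated with a guessed halo (and truncated if necessary, keeping $w_1h_1+cw_2h_2=0$), they remain admissible for all halos.

### 4.3 Heavy WIMPs and streams

Result 3 also applies to the trial value $m=\infty$, for which $\kappa_j=2M_j$ and $\delta\simeq-2(M_2-M_1)/m'$. The hypothesis of an infinitely heavy WIMP is rejected in half of the experiments when $m'$ equals

$$m_{\max}\simeq\frac{2\,(M_2-M_1)\sqrt{nI}}{z_\alpha},\tag{11}$$

with $I$ evaluated at $m=\infty$. Asymptotically, no valid method can do so for a heavier WIMP. This makes the loss of sensitivity seen in [1, 9] quantitative: at fixed $\sigma/m'$, the reach grows as the square root of the exposure.

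If a stream produces a jump of $\eta$ inside $O$, the same test has limiting power 1 for every $t>0$ (Appendix C). The resolution is then better than $n^{-1/2}$.

### 4.4 An example: xenon and argon

Let us evaluate (8) for the benchmark of [9]. It has $m=50$ GeV, no background, 99 argon events above 8 keV and 569 xenon events above 3 keV. The target masses are $M_1=37.2$ GeV and $M_2=122.3$ GeV.

We take $v_0=220$, $v_E=232$ and $v_{\rm esc}=544$ km/s. With $u=v_{\min}/v_0$ and $u_\pm$ defined by $u_-=u-1.055$, $u_+=\min(u+1.055,\,2.473)$,

$$\eta\propto\operatorname{erf}u_+-\operatorname{erf}u_--\frac{2}{\sqrt\pi}\,(u_+-u_-)\,e^{-2.473^2},\qquad\frac{dN_j}{du}\propto u\,F_j^2\,\eta .$$

The Helm form factor is $F^2=[3j_1(qr)/qr]^2e^{-q^2s^2}$. For argon $qr=0.618u$ and $q^2s^2=0.0204u^2$, while for xenon $qr=1.542u$ and $q^2s^2=0.0564u^2$. The thresholds lie at $u=0.78$ and $u=0.52$ respectively. For equal exposures these inputs give a xenon-to-argon ratio of 5.9, close to $569/99=5.7$. Normalizing to the quoted event numbers, we obtain:

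| $u$ | $\gamma$ | $dN_{\rm Ar}/du$ | $dN_{\rm Xe}/du$ | $n\omega\,dx/du$ |
|---|---|---|---|---|
| 0.78 | 0.305 | 103 | 691 | 89.9 |
| 1.03 | 0.562 | 103 | 561 | 87.2 |
| 1.28 | 0.919 | 88.5 | 363 | 71.2 |
| 1.53 | 1.385 | 65.8 | 188 | 48.7 |
| 1.78 | 1.97 | 42.7 | 76.7 | 27.4 |
| 2.03 | 2.69 | 24.1 | 23.8 | 12.0 |
| 2.28 | 3.57 | 11.8 | 5.22 | 3.62 |
| 2.53 | 4.67 | 4.95 | 0.67 | 0.59 |
| 2.78 | 6.19 | 1.73 | 0.02 | 0.02 |

Simpson's rule gives $n\int\omega\simeq74.0$, $n\int\gamma\omega\simeq74.8$ and $n\int\gamma^2\omega\simeq110$. Hence

$$c\text{ free}:\ \ nI\simeq34,\ \ \sigma_m\simeq15\text{ GeV};\qquad c\text{ known}:\ \ nI\simeq110,\ \ \sigma_m\simeq8\text{ GeV}.$$

The analysis of [9] has free couplings, and its interval $[21,190]$ GeV has width 1.17 in $\delta$. The corresponding 90% width here is $2\times1.645/\sqrt{34}\simeq0.56$. This is smaller by a factor of about two, equivalent to a factor of about four in exposure.

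We stress that this comparison uses the leading large-sample formula. It neglects the variation of $I$ across the interval and the cost of the extra event in (4), so the gain at these event numbers should be somewhat smaller.

## 5 Gamma-rays, colliders and complementarity

The other two channels of [1] also have the form (1).

For gamma-rays, let $v$ label the annihilation final state, and let $K_m(\cdot,v)$ be its photon yield folded with the instrument response. The line-of-sight integral, $\langle\sigma v\rangle$ and all branching fractions are absorbed in $f$. A power-law background of unknown normalization and index is included by adding one label for each value of the index. Result 1 then covers all these uncertainties at once.

For the single-photon signal at a lepton collider, $f$ is the unknown production strength. A drawback pointed out in [1] is that the rate formula holds only in a photon-energy window which depends on the mass being measured. This causes no difficulty here. For each trial mass we set $h=0$ outside its own window, and Result 1 requires the formula to hold only there, and only when that mass is the true one.

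When the channels have independent nuisance measures, the minimization (5) separates, so that

$$D^2=D^2_{\rm direct}+D^2_{\gamma}+D^2_{\rm collider}.\tag{12}$$

Under the assumptions of Result 2, inserting the events of all three channels in the single sum (4) attains this combined significance, and no valid combination does better.

## 6 Conclusions and outlook

### 6.1 Summarizing

We constructed confidence sets for the WIMP mass whose coverage holds for every halo and any number of events. At large exposure, their tests reach the best power available to any halo-independent method. For two targets with good resolution, the resulting error is given by (8) and (9), and is attained without prior knowledge of the halo or of the coupling ratio.

### 6.2 Perspectives

Some limitations should be kept in mind. The coverage is a finite-sample statement, but the optimality is asymptotic, and Result 3 concerns masses close to the trial one. With finite resolution we proved optimality only for weights tuned to the signal, and it remains open whether these can always be learned from the data. The form factors and detector responses must be known, or else included in $\theta$. A simulation would be needed to measure the interval lengths at small event numbers.

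## Appendix A: Gaussian approximations

For a Poisson process of intensity $\lambda$, the sum $\sum_ih(y_i)$ has mean $\int h\lambda$ and variance $\int h^2\lambda$. If $\sup|h|/(\int h^2\lambda)^{1/2}\to0$, it is asymptotically normal. In that case $V=\sum_ih(y_i)^2$ also satisfies $V/\int h^2\lambda\to1$ in probability, since its variance is $\int h^4\lambda$.

**Lemma 1.** *Let $T=\sum_ih(y_i)-\beta$, and suppose $L\le\sup|h|$. Then*

$$\big|p-\Phi(-T/\sqrt V)\big|\le2\sup|h|/\sqrt V .$$

*Proof.* Apply the Berry–Esseen inequality for independent summands, with constant 0.56 [18], to $\sum_ih(y_i)(\xi_i-1)$. Since $E|\xi-1|^3=12/e-2<2.42$, the error is at most $1.36\sup|h|/\sqrt V$. Including $L\xi_0$ changes the normal probability by at most $L/\sqrt{2\pi V}$ on average. ∎

**Lemma 2.** *Let $\nu_n$ and $\mu_n$ be intensities with $4\int(\sqrt{\nu_n}-\sqrt{\mu_n})^2\to D^2<\infty$. Suppose that, for every $\epsilon>0$, the contribution of the region $|\nu_n-\mu_n|>\epsilon\mu_n$ to this integral tends to zero. Then tests of size at most $\alpha$ under $\mu_n$ have limiting power at most $\Phi(D-z_\alpha)$ under $\nu_n$.*

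*Proof.* Let $\epsilon_n\to0$ so slowly that the corresponding contribution is $o(\epsilon_n^2)$. In that region

$$\nu_n+\mu_n\le C\epsilon_n^{-2}(\sqrt{\nu_n}-\sqrt{\mu_n})^2$$

for an absolute constant $C$. With probability tending to 1 the region therefore contains no event under either hypothesis, and we may discard it.

Elsewhere $\nu_n=(1+h)\mu_n$, with $|h|\le\epsilon_n$ and $\int h^2\mu_n\to D^2$. The log-likelihood ratio is $\sum_i\ln(1+h(y_i))-\int h\mu_n$. It is asymptotically normal with variance $D^2$, and with mean $-D^2/2$ under $\mu_n$ and $+D^2/2$ under $\nu_n$. The Neyman–Pearson lemma gives the claim. ∎

## Appendix B: Proof of Result 2

**The minimizer.** Write $\Lambda=\int\lambda$ and $\Lambda_n=\int\lambda_n$. By Jensen's inequality, the integral in (5) is at least $\Lambda-\Lambda_n+\Lambda_n\ln(\Lambda_n/\Lambda)$. Its value at $\lambda=b$ is bounded uniformly in $n$. We may therefore restrict to spectra of uniformly bounded total $\Lambda$.

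These spectra are bounded, equicontinuous and at least $\min b>0$. The minimum thus exists by the Arzelà–Ascoli theorem, and the $h_n$ are uniformly bounded.

**Admissibility.** The set $\mathcal C_\theta$ is stable under adding a positive multiple of $K_\theta(\cdot,v)$, and under rescaling $\lambda-b$. Differentiating (5) in these two directions gives

$$\int h_nK_\theta(\cdot,v)\le0,\qquad\int h_n(\lambda_n^*-b)=0 .$$

The first relation is (3). The second shows that, under the true spectrum,

$$E\,T=n\int h_n(\lambda_n-\lambda_n^*)=n\int h_n^2\lambda_n^*\equiv\chi_n^2 .$$

Moreover,

$$\operatorname{Var}T=E\,V=n\int h_n^2(1+h_n)\lambda_n^*,\qquad D_n^2=2n\int\big[(1+h_n)\ln(1+h_n)-h_n\big]\lambda_n^* .$$

**Finite $D$.** The integrand of (5) dominates $(\sqrt{\lambda_n}-\sqrt\lambda)^2$, so $\int(\sqrt{\lambda_n}-\sqrt{\lambda_n^*})^2=O(1/n)$. Equicontinuity upgrades this to uniform convergence, that is, $\sup|h_n|\to0$.

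Expanding in $h_n$, we see that $\chi_n^2$, $\operatorname{Var}T$ and $4n\int(\sqrt{\lambda_n}-\sqrt{\lambda_n^*})^2$ all tend to $D^2$. Hence $T/\sqrt V$ converges to a normal variable of mean $D$ and unit variance, and Lemma 1 gives (b).

A valid test has size at most $\alpha$ under $n\lambda_n^*$, because this spectrum is a uniform limit of spectra of the form (1). Lemma 2 then gives (a).

**Infinite $D$.** Part (a) is trivial. Since $\ln(1+h)\le h$, we have $\chi_n^2\ge D_n^2/2\to\infty$. Thus $T/\chi_n^2\to1$ in probability and $V=O_P(\chi_n^2)$. Chebyshev's inequality in the variables $\xi_i$ gives $p\le(V+L^2)/(T-L)^2\to0$. ∎

## Appendix C: Proof of Result 3

We use two classical ideas of semiparametric statistics, least favourable submodels and sample splitting [19]. By (7), $\sqrt n\,\tau_1$ and $\sqrt n\,\tau_2$ have finite limits.

### C.1 The bound

Let $\rho$ be a smooth function of compact support. We compare the true spectra $n\lambda_j$ of (6) with the spectra $n\mu_j$ generated by

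$$\text{the mass }m,\qquad\text{the coupling }c\,e^{\gamma_0\delta},\qquad\text{the halo }\eta\big(x-\tau_1-\delta\rho(x)\big).$$

For large $n$ the argument of $\eta$ increases with $x$. This function is then non-increasing and describes a genuine halo, so a valid test has size at most $\alpha$ under $n\mu_j$.

Since $\sqrt\eta$ is Lipschitz, the functions $2\sqrt n(\sqrt{\lambda_j}-\sqrt{\mu_j})$ are uniformly bounded, on a fixed bounded support. They converge almost everywhere to

$$-t\sqrt{a_1}\,\gamma\rho\quad(j=1),\qquad t\sqrt{a_2}\,(\gamma-\gamma_0-\gamma\rho)\quad(j=2).$$

Where $s_j=0$ the limit is zero, because either $w_j=0$ or, almost everywhere, $(\sqrt\eta)'=0$. Where $s_j>0$ we have $\lambda_j/\mu_j\to1$. By dominated convergence, Lemma 2 applies with

$$D^2=t^2\int\big[a_1(\gamma\rho)^2+a_2(\gamma-\gamma_0-\gamma\rho)^2\big]dx .$$

The integrand is smallest for $\gamma\rho=a_2(\gamma-\gamma_0)/(a_1+a_2)$, where it equals $\omega(\gamma-\gamma_0)^2$. This equation can be solved for $\rho$: directly if $\gamma_0=0$, and because $\gamma>0$ almost everywhere if $c$ is free.

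The solution is square-integrable for the measure $(a_1+a_2)\gamma^2dx$. This measure is finite, since $a_j\gamma^2\le4c_jw_j[(\sqrt\eta)']^2$, so smooth functions are dense in its $L^2$ space. The infimum of $D^2$ over $\rho$ is therefore $t^2I$, which proves (a).

### C.2 A family of admissible weights

We treat free $c$. For known $c$, set $\hat c=\tilde c=c$ below and omit every subtraction of $g_0$.

Given a trial coupling $\tilde c$ and a function $g$ vanishing outside $O$, use the weights

$$h_1=-g/w_1,\qquad h_2=g/(\tilde c\,w_2),\qquad L=\sup|h| .$$

If $(m,\tilde c)$ is true, the signal contributes $n\int g(\eta-\eta)=0$ to their expected sum, for every halo. They are thus admissible.

Let $\|g\|$ be the largest of the suprema of $|g|$, $|g'|$, $|g''|$, $|g|/w_j$ and $|g'|/w_j$. We fix once and for all:

- a function $g_0$ of finite norm which is positive on $O$, for instance a sum of smooth bumps with rapidly decreasing coefficients;
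- smooth functions $g_1,g_2,\dots$ of compact support in $O$, such that every continuous function of compact support in $O$ is a uniform limit of members supported in a common compact subset of $O$.

Define

$$S(g)=\int g\eta,\qquad A(g)=\int g'\eta,\qquad B(g)=\int g^2\sum_j\frac{s_j+b_j}{(c_jw_j)^2}.$$

The sum in $B$ equals $\eta^2/\omega$ where $\eta>0$. Integration by parts gives $A(g)=\int g\eta\gamma$. By the Cauchy–Schwarz inequality,

$$A(g)-\gamma_0S(g)=\int g\eta\,(\gamma-\gamma_0)\le\sqrt{I\,B(g)} .\tag{13}$$

Equality holds for $g^*=\omega(\gamma-\gamma_0)/\eta$, which gives the weights (10) when $b_j=0$. For free $c$ we have $S(g^*)=0$.

Both $S$ and $g\mapsto\int g\eta\gamma$ are continuous in the norm $\sqrt B$, and the $g_l$ are dense in that norm. Consequently the functions $g_l-g_0S(g_l)/S(g_0)$ include members with $B$ arbitrarily close to 1 and $A/\sqrt B$ arbitrarily close to $\sqrt I$.

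### C.3 The pilot sample

For a sample of exposure $n_*$, define the following sums over the events in target $j$:

$$T_j(g)=\sum\frac{g}{w_j}-n_*\int\frac{g\,b_j}{w_j},\qquad V_j(g)=\sum\frac{g^2}{w_j^2}.$$

We expand $g(x+\tau_j)$, and use $\int|\eta(x-\tau)-\eta(x)|dx\le|\tau|\sup\eta$. This gives

$$\begin{aligned}E\,T_j(g)&=n_*c_j\big[S(g)+\tau_jA(g)+O(\|g\|/n)\big],\\E\,T_1(g')&=n_*\big[A(g)+O(\|g\|/\sqrt n)\big],\\E\,[V_1+V_2/c^2]&=n_*\big[B(g)+O(\|g\|^2/\sqrt n)\big].\end{aligned}\tag{14}$$

The variances are $O(n_*\|g\|^2)$ for the $T$'s and $O(n_*\|g\|^4)$ for the $V$'s.

Assign each event to the pilot with probability $n^{-1/4}$, so that $n_*=n^{3/4}$. From the pilot compute

$$\hat S(g)=\frac{T_1(g)}{n_*},\qquad\hat A(g)=\frac{T_1(g')}{n_*},\qquad\hat c=\frac{T_2(g_0)}{T_1(g_0)},\qquad\hat B(g)=\frac{V_1+V_2/\hat c^2}{n_*}.$$

The candidates are the functions $g_l-g_0\hat S(g_l)/\hat S(g_0)$ with $l\le\ln n$, $\|g_l\|\le\ln n$ and $\tfrac12\le\hat B\le2$. Let $\hat g$ be the candidate which maximizes $\hat A/\sqrt{\hat B}$. If there is no candidate, or $\hat c$ is not a positive number, we do not reject.

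All these estimates are built from $O(\ln n)$ sums. After division by $n_*$, each sum has an error of order $n^{-3/8}$ times a power of $\ln n$. By Chebyshev's inequality and a union bound, all the estimation errors are below $n^{-1/3}$ with probability tending to 1. On that event,

$$\|\hat g\|=O(\ln n),\qquad|S(\hat g)|\le n^{-1/3},\qquad|\ln(\hat c/c)|\le n^{-1/3},\qquad\tfrac13\le B(\hat g)\le3 .$$

By (13) and the last paragraph of C.2, $A(\hat g)/\sqrt{B(\hat g)}\to\sqrt I$ in probability.

### C.4 The main sample

We now condition on the pilot and use the remaining events, so that $n_*=n-n^{3/4}$. For each trial coupling we choose

$$g=\begin{cases}\hat g,&|\ln(\tilde c/\hat c)|\le n^{-1/4},\\\operatorname{sign}(\hat c-\tilde c)\,g_0,&\text{otherwise}.\end{cases}$$

We reject $m$ if $\sup_{\tilde c}p\le\alpha$. The weights depend only on the pilot, so the test is valid for every $n$ by Result 1. Its statistics are $T=T_2/\tilde c-T_1$ and $V=V_1+V_2/\tilde c^2$.

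**Couplings close to $\hat c$.** At $\tilde c=c$, Eq. (14) shows that $T$ has mean $n_*\delta A(\hat g)+O(\ln n)$ and variance $nB(\hat g)(1+o(1))$. The weights are $O(\ln n)$. Hence $T/\sqrt V$ converges to a normal variable $Z$ of mean $t\sqrt I$ and unit variance.

Moving $\tilde c$ within this range changes $T$ by

$$(1/\tilde c-1/c)\,T_2(\hat g)=O(n^{-1/4})\,O_P(n^{2/3})=o_P(\sqrt n),$$

and changes $V$ by a factor tending to 1. Both estimates are uniform in $\tilde c$.

**Other couplings.** Here $\tilde c$ lies on the same side of $c$ as of $\hat c$, and $|\ln(\tilde c/c)|\ge\tfrac12n^{-1/4}$. Put $q=1+1/\tilde c$. Uniformly in $\tilde c$,

$$T=n_*S(g_0)\,|c/\tilde c-1|+q\,O_P(\sqrt n),\qquad\sup|h|\le q\|g_0\|,$$

and $\sqrt V$ is of exact order $q\sqrt n$. The ratio $|c/\tilde c-1|/q=|c-\tilde c|/(1+\tilde c)$ is at least a constant times $n^{-1/4}$. Therefore $T/\sqrt V\to\infty$ uniformly.

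By Lemma 1, $\sup_{\tilde c}p$ converges in distribution to $\Phi(-Z)$. The rejection probability thus tends to $\Phi(t\sqrt I-z_\alpha)$, which proves (b). For $t<0$, replace $\hat g$ by $-\hat g$. ∎

**Streams.** Regularity entered C.3 and C.4 only through the limit of $A/\sqrt B$. Suppose that $\eta$ has a jump inside $O$, and let $g$ be a non-negative bump of unit height and width $\epsilon$ centred on it. Then $A(g)=-\int g\,d\eta$ is at least the size of the jump, while $S(g)$ and $B(g)$ are $O(\epsilon)$. Thus $A(\hat g)/\sqrt{B(\hat g)}\to\infty$, and the power tends to 1.
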